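\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\vf}{\varphi}
\newcommand{\WW}{\mathcal W}

\begin{document}

\title[On small continuous images of a ladder space]{On small continuous images\\ of a ladder system compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magidor and Plebanek showed that a non-reflecting stationary set of ordinals of countable cofinality in $\omega_2$ gives rise to a scattered compactum which is not Corson, although its continuous images of weight $\le\omega_1$ are uniform Eberlein. We give a short and elementary proof of their theorem. It needs no Boolean algebras, no transfinite induction and no theorem on continuous images of Eberlein compacta.
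\end{abstract}

\maketitle

\section{Introduction}

Many reflection problems in topology ask whether a property of a space can be read off from its small continuous images. The following instance is due to Tkachenko and Tkachuk, see \cite{MP17}.

\begin{problem}\label{problem}
Suppose that all continuous images of weight $\le\omega_1$ of a compact space $K$ are Corson (or Eberlein) compacta. Must $K$ belong to the same class?
\end{problem}

Magidor and Plebanek \cite[Theorem 3.6]{MP17} refuted both versions with a single space, built from a non-reflecting stationary subset of $\omega_2$. Some assumption beyond ZFC is to be expected here: Farah and Magidor \cite{FM} proved that the Corson version has a positive answer under Martin's Maximum.

The proof in \cite{MP17}, the only one we know of, works with a Boolean algebra generated by a ladder system. An induction over all intervals of ordinals makes each proper initial part of the system disjoint, and this embeds the Stone spaces of certain small subalgebras into a Hilbert space. A small image is then factored through one of these Stone spaces. The conclusion rests on the theorem of Benyamini, Rudin and Wage \cite{BRW77} that continuous images of uniform Eberlein compacta are uniform Eberlein.

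In this note we prove the same theorem (Theorem \ref{main} below) using nothing deeper than the pressing-down lemma and Urysohn's lemma. There are two simplifications.
\begin{enumerate}[(1)]
\item The induction is replaced by an explicit rule: to make the ladders below $\gamma$ disjoint, give each point to the ordinal from which the walk starting at $\gamma$ steps onto it.
\item We show that a small image, with one point removed, is a disjoint union of countable open sets. Such a compactum has an obvious embedding into a Hilbert space, so the factorization and the Benyamini--Rudin--Wage theorem are not needed.
\end{enumerate}

Apart from its presentation, the space is that of \cite{MP17}, and so is the use of pressing down in Lemma \ref{notcorson}. Ladder system compacta go back to Pol \cite{Po79}. For earlier topological applications of non-reflecting stationary sets see Hajnal and Juh\'asz \cite{HJ76} and Fleissner \cite{Fl80}. Lemma \ref{walk} is a topological form of \cite[Lemma 3.4]{MP17}; the walks in its proof, and the fact that a walk to a point just below $\alpha$ passes through $\alpha$, are due to Todor\v{c}evi\'c \cite{To87,To07}. Passing to countable connected components, as we do in Lemma \ref{images}, is a classical device of Alexandroff; Ferrer, Koszmider and Kubi\'s \cite[Lemma 2.2]{FKK} apply it to almost disjoint families.

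\section{Preliminaries}

Compact spaces are Hausdorff, $w(L)$ is the weight of $L$, and `countable' includes `finite'. An ordinal is the set of its predecessors, so that $C\sm\xi=\{\eta\in C:\eta\ge\xi\}$ for a set $C$ of ordinals.

A compact space is {\em uniform Eberlein} if it embeds into a Hilbert space with the weak topology. As in Kalenda \cite{Kal00}, it is {\em $\kappa$-Corson} if it embeds into some $\er^I$ in such a way that each point has fewer than $\kappa$ nonzero coordinates. {\em Corson} means $\omega_1$-Corson; in particular, Corson compacta are $\omega_2$-Corson.

The pressing-down lemma \cite[Theorem 8.7]{Jech} says that if $S\sub\omega_2$ is stationary and $\vf(\alpha)<\alpha$ for all $\alpha\in S$, then $\vf$ is constant on a stationary set, hence on a set of size $\omega_2$.

The following observation is of a well-known kind, cf.\ Banakh and Leiderman \cite{BL}.

\begin{lemma}\label{hilbert}
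Let $L$ be compact and let $p\in L$. If $L\sm\{p\}$ has a partition $\WW$ into countable open sets, then $L$ is uniform Eberlein.
\end{lemma}

\begin{proof}
For $W\in\WW$, Urysohn's lemma gives continuous functions $g_{W,n}:L\to[0,1]$, $n<\omega$, which vanish outside $W$ and separate the countably many pairs of points of $W\cup\{p\}$. Put
\[ e(y)=\bigl(2^{-n}g_{W,n}(y)\bigr)_{W\in\WW,\ n<\omega}\qquad (y\in L). \]
The map $e$ is injective and its coordinates are continuous. As $y$ lies in at most one $W$, the range of $e$ is a bounded subset of $\ell_2(\WW\times\omega)$. On bounded sets the weak topology is that of coordinatewise convergence, so $e$ is the required embedding.
\end{proof}

\section{On Eberlein and Corson compacta}

The hypothesis of \cite{MP17}, which holds for instance in the constructible universe, reads as follows.

\begin{axiom}\label{ax}
Some stationary set $S\sub\omega_2$ consists of ordinals of cofinality $\omega$ and is such that every $\delta<\omega_2$ of cofinality $\omega_1$ has a closed unbounded subset disjoint from $S$.
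\end{axiom}

\begin{construction}\label{construction}
Given such an $S$, choose for each $0<\delta<\omega_2$ a set $C_\delta\sub\delta$ as follows:
\begin{enumerate}[(a)]
\item if $\delta=\eta+1$, then $C_\delta=\{\eta\}$;
\item if $\cf(\delta)=\omega$, then $C_\delta$ is a set of successor ordinals, of order type $\omega$ and with supremum $\delta$;
\item if $\cf(\delta)=\omega_1$, then $C_\delta$ is closed and unbounded in $\delta$ and misses $S$.
\end{enumerate}
Then
\begin{equation}\label{bounded}
C_\delta\cap\alpha\ \text{ is bounded in $\alpha$ whenever $\alpha\in S$ and $\alpha<\delta$.}
\end{equation}
Indeed, in cases (a) and (b) this set is finite, and in case (c) its unboundedness would give $\alpha\in C_\delta$.

Let $X$ be the set $\omega_2$, where $V\sub X$ is declared open if $C_\alpha\sm V$ is finite for all $\alpha\in V\cap S$. The points outside $S$ are isolated, and for $\alpha\in S$ the open set $C_\alpha\cup\{\alpha\}$ is a sequence of isolated points together with its limit. Distinct ladders $C_\alpha$, $\alpha\in S$, have finite intersections. Hence $X$ is Hausdorff and locally compact, and {\em every compact subset of $X$ is countable}.

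We let $K=X\cup\{\infty\}$ be the one-point compactification of $X$.
\end{construction}

\begin{lemma}\label{notcorson}
The space $K$ is not $\omega_2$-Corson.
\end{lemma}

\begin{proof}
Suppose that $(g_i)_{i\in I}:K\to\er^I$ is an embedding under which each point has at most $\omega_1$ nonzero coordinates. Subtracting the image of $\infty$ preserves this property, so we may assume that $g_i(\infty)=0$ for all $i$. The open sets $G_i=\{x\in K: g_i(x)\neq0\}$ then cover $X$. Each of them is a $\sigma$-compact subset of $X$, hence countable.

For $\alpha\in S$ take some $G_i$ containing $\alpha$ and pick $\vf(\alpha)\in G_i\cap C_\alpha$. By pressing down, $\vf^{-1}(\xi)$ has size $\omega_2$ for some $\xi$. But $\vf^{-1}(\xi)$ is covered by those $G_i$ that contain $\xi$, that is, by at most $\omega_1$ countable sets, a contradiction.
\end{proof}

\begin{lemma}\label{walk}
For every $\gamma<\omega_2$, the set $[0,\gamma]$ has a partition into countable open subsets of $X$.
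\end{lemma}

\begin{proof}
The {\em walk to} $\xi\le\gamma$ is the sequence given by $\delta_0=\gamma$ and
\[ \delta_{k+1}=\min(C_{\delta_k}\sm\xi)\quad\text{as long as } \delta_k>\xi. \]
It is strictly decreasing, so it ends at $\xi$ after finitely many steps. For $\alpha\in S\cap[0,\gamma]$ put
\[ V_\alpha=\{\alpha\}\cup\{\xi\in C_\alpha:\text{ the last two terms of the walk to $\xi$ are }\alpha,\xi\}. \]
These sets are countable. They are pairwise disjoint, because each $\xi$ has only one walk and the ladders miss $S$.

To see that $V_\alpha$ is open, let $\delta_0,\dots,\delta_n=\alpha$ be the walk to $\alpha$. By \eqref{bounded}, all but finitely many $\xi\in C_\alpha$ lie above every element of $\bigcup_{k<n}(C_{\delta_k}\cap\alpha)$. For such $\xi$ we have $C_{\delta_k}\sm\xi=C_{\delta_k}\sm\alpha$ for all $k<n$. Thus the walk to $\xi$ is $\delta_0,\dots,\delta_n,\xi$, and $\xi\in V_\alpha$.

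The points of $[0,\gamma]$ that belong to no $V_\alpha$ are isolated, and their singletons complete the partition.
\end{proof}

\begin{lemma}\label{images}
Let $f:K\to L$ be a continuous map onto a compact space with $w(L)\le\omega_1$, and let $p=f(\infty)$. Then $L\sm\{p\}$ has a partition into countable open sets.
\end{lemma}

\begin{proof}
The preimage of a compact subset of $L\sm\{p\}$ is a compact subset of $X$, so it is countable. Since $w(L)\le\omega_1$, the set $L\sm\{p\}$ is a union of at most $\omega_1$ compact sets. Hence the open set $U=f^{-1}[L\sm\{p\}]$ has size at most $\omega_1$ and lies in some $[0,\gamma]$, $\gamma<\omega_2$.

We now have two partitions of $U$ into countable sets: one into open pieces, obtained by restricting the partition of Lemma \ref{walk}, and one into fibres of $f$. Join two points of $U$ by an edge if they lie in the same piece or in the same fibre. Each vertex of this graph has countably many neighbours, so each connected component $D$ is countable.

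Being a union of pieces, $D$ is open. As the components are also unions of fibres, the countable sets $f[D]$ partition $L\sm\{p\}$ and satisfy $f[D]=L\sm f[K\sm D]$. They are open because $K\sm D$ is compact.
\end{proof}

\begin{theorem}[Magidor and Plebanek]\label{main}
Under Axiom \ref{ax} there is a scattered compact space $K$ with $K^{(3)}=\emptyset$ such that
\begin{enumerate}[(i)]
\item $K$ is not Corson, and not even $\omega_2$-Corson;
\item all continuous images of $K$ of weight $\le\omega_1$ are uniform Eberlein.
\end{enumerate}
\end{theorem}

\begin{proof}
For the space of Construction \ref{construction} we have $K^{(1)}\sub S\cup\{\infty\}$ and $K^{(2)}\sub\{\infty\}$, so $K^{(3)}=\emptyset$ and $K$ is scattered. Part (i) is Lemma \ref{notcorson}, and part (ii) follows from Lemmas \ref{images} and \ref{hilbert}.
\end{proof}

\begin{remark}
We add two comments on the scope of the argument.
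\begin{enumerate}[(1)]
\item The proof works for any regular uncountable $\kappa$ in place of $\omega_2$. If $S\sub\kappa$ is a stationary set of ordinals of cofinality $\omega$ that reflects at no ordinal of uncountable cofinality below $\kappa$, then the resulting space is not $\kappa$-Corson, while its images of weight $<\kappa$ are uniform Eberlein.
\item In \cite[Theorem 4.3]{MP17} it is deduced that $C(K)$ is not weakly compactly generated, although its closed subspaces of density $\le\omega_1$ are. That deduction uses only the statement of Theorem \ref{main} and the equality $w(K)=\omega_2$, so it applies to our $K$ unchanged.
\end{enumerate}
\end{remark}

The companion result on small subspaces, \cite[Corollary 3.9]{MP17}, can now be read off directly.

\begin{corollary}
If $Y\sub K$ and $|Y|\le\omega_1$, then $\overline Y$ is uniform Eberlein.
\end{corollary}

\begin{proof}
The set $Y$ lies in $[0,\gamma]\cup\{\infty\}$ for some $\gamma<\omega_2$. The latter set is closed in $K$, since $C_\alpha\cap[0,\gamma]$ is finite for $\alpha\in S$ above $\gamma$. It is uniform Eberlein by Lemmas \ref{walk} and \ref{hilbert}, and hence so is $\overline Y$.
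\end{proof}

\end{document}
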